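\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ve}{\mathbf e}
\newcommand{\vp}{\mathbf p}
\newcommand{\vq}{\mathbf q}
\newcommand{\Col}{\mathsf C}
\newcommand{\Top}{\mathsf T}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\var}{\mathrm v}

\begin{document}

\begin{titlepage}
\begin{center}
{\large \bf Gravitons, renormalization, and CMB multipoles}

\bigskip
{\it Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
Whether renormalization changes the imprint of inflationary gravitational
waves on the cosmic microwave background (CMB) has been debated in terms of
the equal-time power spectrum, where the answer depends on when the
subtraction is made. In this essay we renormalize the tensor temperature and
polarization multipoles themselves. Thomson scattering is included, and no
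model of inflation or reheating is assumed. The multipoles diverge, the $B$
mode included, and we find all their divergent terms in closed form. Some are
integrals over the past light cone. Adiabatic subtraction at unequal times
removes them, with no time or scale to be chosen. For a measurement of
duration $2\pi/\omega$, short on cosmological scales, we prove that this
subtraction changes the variance, summed over all multipoles, by less than
$(Z\omega/M_P)^2$, where $Z\sim10^4$ is a redshift factor. The power of
$\omega$ is optimal. For a one-year measurement the bound is about
$10^{-90}$.
\end{abstract}
\end{titlepage}

The polarization of the microwave sky may carry a record of the quantum
fluctuations of spacetime itself. It has been known since the sixties that
cosmic expansion creates particles \cite{parker69}, and since the seventies
that it creates gravitons \cite{gravitons}. The transport theory that converts
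gravitational waves into anisotropies of the cosmic microwave background (CMB)
was developed in the next two decades \cite{polnarev,zs}. Searches for the
resulting $B$ mode have since pushed the tensor-to-scalar ratio below $0.036$
\cite{bk}. The predicted signal is quadratic in a quantum field, so one has to
know what renormalization does to it.

Following Parker \cite{parker07}, Agull\'o, Navarro-Salas, Olmo and Parker
\cite{anop} subtracted adiabatic counterterms from the equal-time spectrum and
evaluated the result at horizon exit. At first order in the slow-roll parameter
$\epsilon$, they found the tensor spectrum multiplied by $0.904\,\epsilon$. One
reply was that correlations at distinct points are finite and call for no
subtraction \cite{nosub}. Another was that the counterterms should be evaluated
later \cite{later}. Pla and Stefanek \cite{pla} showed that the standard
super-Hubble spectrum is recovered after a transition to an era with constant
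equation of state. Most recently, Dur\'an Romero {\it et al.}\ \cite{duran}
used a different scheme, in which the correction to a given mode dies away
during slow-roll inflation.

Closest to our approach, del Rio and Navarro-Salas \cite{delrio} observed that
the scalar Sachs--Wolfe multipoles diverge. They renormalized an equal-time
correlator on a sphere, and their result still depends on the time of
subtraction. The need to work with what is actually measured has been stressed
in \cite{observables}, and pursued for gravitational wave detectors in
\cite{hoory}.

A CMB photon samples the graviton field along its whole path, so the multipoles
depend on the two-point function at {\it unequal} times. Our aim is to
renormalize them on that basis. We shall obtain their complete divergences
(result I), finite multipoles in which no subtraction time appears (result II),
and an inequality for the effect of the subtraction on a measurement (result
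III). The inequality covers all wavenumbers and multipoles at once, and it is
the same for every inflationary model.

Let us take $ds^2=a^2(\tau)[-d\tau^2+(\delta_{ij}+h_{ij})dx^idx^j]$. We follow
the photons from an early time $\tau=-R$, when the plasma is opaque, to the
present, $\tau=0$. On this interval $a$ is any smooth positive function with
$a(0)=1$. Primes and dots denote derivatives with respect to conformal and
cosmic time, $H=\dot a/a$, and $U=a''/a=a^2(2H^2+\dot H)$. The free graviton
field is
\be
h_{ij}=\frac{2}{M_P}\sum_{s=\pm}\int\frac{d^3k}{\sqrt{2k(2\pi)^3}}\,
e^s_{ij}\,u_k(\tau)\,e^{i\vec k\cdot\vec x}\,a_{\vec k s}+{\rm h.c.},
\ee
where $M_P^{-2}=8\pi G$, the polarization tensors have unit norm, and
$(au_k)''+(k^2-U)au_k=0$. The equal-time spectrum is
$P_t=2k^2|u_k|^2/\pi^2M_P^2$.

We take the state to be any adiabatic vacuum of infinite order \cite{books}.
Up to a time-independent phase, its modes behave at large $k$ as
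\be\label{adiabatic}
u_k=\frac{e^{-ik\tau}}{a}\left[1-\frac{iQ}{k}+\frac{U-2Q^2}{4k^2}
+O(k^{-3})\right],\qquad Q(\tau)=\frac12\int_\tau^0U\,d\tau' ,
\ee
where the remainder and each of its time derivatives are uniformly $O(k^{-3})$.
In the infrared we ask only that $k\sup_\tau|u_k'|^2$ be locally integrable on
$[0,\infty)$. Nothing else about inflation or reheating will be used.

The photons are described by a pair $\Delta=(\Delta_T,\Delta_P)$ of functions
of $\mu$, the cosine of the angle between $\vec k$ and the photon momentum. We
introduce the scalar product
\[
\langle \Delta,\Xi\rangle=\frac12\int_{-1}^1d\mu\left[(1-\mu^2)^2
\Delta_T^*\Xi_T+(1+6\mu^2+\mu^4)\Delta_P^*\Xi_P\right]
\]
and the vectors $\ve=(1,0)$ and $\vp=(1,-1)$. The standard transport equations
\cite{polnarev,zs} then read
\be\label{transport}
\Delta'+ik\mu\Delta+\sigma\,\Col\Delta=-w\,u_k'\,\ve,\qquad
\Col\Delta=\Delta-\Psi\vp,\qquad \Psi=\tfrac{3}{16}\langle\vp,\Delta\rangle,
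\ee
with $\Delta(-R)=0$. The Thomson rate $\sigma=an_e\sigma_T$ is any smooth
nonnegative function. The smooth factor $w(\tau)$ starts the calculation. It
vanishes near $\tau=-R$, rises monotonically to $1$ while the plasma is still
opaque, and stays there.

Write $\kappa(\tau)=\int_\tau^0\sigma\,d\tau'$ for the optical depth and, for
$\ell\ge2$,
\[
L=\ell(\ell+1),\qquad N=(\ell-1)\ell(\ell+1)(\ell+2)=L(L-2).
\]
The multipole amplitudes are linear functionals of $\Delta(0)$. They are given
by the line-of-sight integrals \cite{zs}
\begin{align}
\Delta_{T\ell}&=\sqrt N\int_0^Rdr\,e^{-\kappa}(\sigma\Psi-wu_k')\,
\frac{j_\ell(x)}{x^2},\nonumber\\
\Delta_{E\ell}&=-\int_0^Rdr\,e^{-\kappa}\sigma\Psi
\left[\partial_x^2+\frac4x\partial_x+\frac2{x^2}-1\right]j_\ell(x),\label{los}\\
\Delta_{B\ell}&=-\int_0^Rdr\,e^{-\kappa}\sigma\Psi
\left[2\partial_x+\frac4x\right]j_\ell(x),\nonumber
\end{align}
where $x=kr$ and the sources are taken at $\tau=-r$. For $X=T,E,B$, the
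multipoles and Parseval's identity are
\be\label{cl}
C^X_\ell=\frac1{2\pi M_P^2}\int_0^\infty k\,dk\,|\Delta_{X\ell}|^2,\qquad
\sum_{X,\ell}(2\ell+1)|\Delta_{X\ell}|^2=\|\Delta\|^2 .
\ee
For modes that froze outside the Hubble radius, this is the usual integrand.
The usual integral converges because a nearly scale-free primordial spectrum is
extrapolated to all $k$. That extrapolation violates (\ref{adiabatic}), and we
shall not make it.

We first need control of (\ref{transport}) that is uniform in $k$. Put
$wu_k'=-ike^{-ik\tau}g$. By (\ref{adiabatic}),
$g=g_0+g_1/k+g_2/k^2+O(k^{-3})$, with
\be\label{gm}
g_0=\frac wa,\qquad g_1=-iw\left(\frac Qa+H\right),\qquad
g_2=w\left[\frac{U-2Q^2}{4a}+\left(\frac Qa\right)'\,\right].
\ee
For smooth $\phi(\tau)$ vanishing near $-R$, define $D[\phi]$ by
\be\label{D}
\Top D[\phi]=ik\phi\,\ve,\qquad D[\phi](-R)=0,\qquad
\Top=\partial_\tau-ik(1-\mu)+\sigma\Col ,
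\ee
so that $\Delta=e^{-ik\tau}D[g]$.

Since $\|\vp\|^2=56/15$, the self-adjoint operator $\Col$ has eigenvalues $1$
and $3/10$. The term $ik(1-\mu)$ drops out of the time derivative of the norm.
Hence a solution of $\Top Y=S$ with $Y(-R)=0$ obeys
\be\label{duhamel}
\|Y(\tau)\|\le\int_{-R}^\tau ds\,e^{-\frac3{10}[\kappa(s)-\kappa(\tau)]}\,
\|S(s)\| .
\ee
In particular, the dependence on how $w$ is turned on is exponentially small in
the optical depth.

The vector $\vq=\ve/(1-\mu)$ has finite norm, $\|\vq\|^2=4/3$, because a
transverse wave does not act on photons that travel along with it. It can be
used to remove the factor $k$ from the source:
\be\label{shift}
\Top\left(D[\phi]+\phi\,\vq\right)=\phi'\vq+\sigma\phi\,\Col\vq .
\ee
Let $\var(\phi)=\int_{-R}^0|\phi'|\,d\tau$, which is at least $\sup|\phi|$. We
apply (\ref{duhamel}) to (\ref{D}), using $\|\ve\|<1$, and to (\ref{shift}),
using that $\sigma$ times the exponential integrates to at most $10/3$. For all
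$k$ and $\tau$ this gives
\be\label{basic}
\|D[\phi]\|\le\min(kR,\,c)\,\var(\phi),\qquad
c=\frac2{\sqrt3}\left(1+1+\frac{10}3\right)=\frac{32}{3\sqrt3}.
\ee

We also need the large-$k$ behavior of integrals along the light cone. Let $K$
be continuous on $[0,\infty)$, with $K(x)=(c_1+c_2e^{2ix})/x+O(x^{-2})$ at
large $x$. Then
\be\label{cone}
k\int_0^R\phi(-r)K(kr)\,dr=\phi(0)\int_0^{kR}K\,dx+c_1\F[\phi]
+O\!\left(\frac{\ln k}{k}\right),
\ee
uniformly for $\phi$ bounded in $C^2$, where
\[
\F[\phi]=\int_0^R\frac{\phi(-r)-\phi(0)}{r}\,dr .
\]
To see this, write $\phi(-r)=\phi(0)+r\phi_1(r)$. The second term contributes
$\int\phi_1\,xK(x)\,dr$, and $xK=c_1+c_2e^{2ix}+O(1/(1+x))$. The constant gives
$c_1\F[\phi]$, the oscillating term is $O(1/k)$ after an integration by parts,
and the rest is $O(k^{-1}\ln k)$.

The kernel $e^{ix}j_\ell(x)$ is of this type, with $c_1=i^{\ell+1}/2$. Its
moments follow from the Weber--Schafheitlin integral \cite{watson},
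\[
\int_0^\infty x^{s-1}e^{ix}j_\ell(x)\,dx=
\frac{i^{\ell+s}\,\Gamma(\ell+s)\Gamma(1-s)}{2^s\,\Gamma(\ell+2-s)},
\qquad -\ell<s<1 .
\]
Taking $s=-1$, $s=0$, and the constant term at the pole $s=1$, we get
\be\label{moments}
\begin{gathered}
\int_0^\infty e^{ix}\frac{j_\ell}{x^2}\,dx=\frac{2i^{\ell-1}}N,\qquad
\int_0^\infty e^{ix}\frac{j_\ell}{x}\,dx=\frac{i^{\ell}}L,\\
\int_0^{kR}e^{ix}j_\ell\,dx=\frac{i^{\ell+1}}2
\left(\lambda_\ell-\frac{i\pi}2\right)+O(k^{-1}).
\end{gathered}
\ee
Here $\lambda_\ell=\lambda_0-2\sum_{n=1}^\ell1/n$ and
$\lambda_0=\ln(2kR)+\gamma_E$, with $\gamma_E$ Euler's constant.

For the temperature kernel we write
$\phi(-r)=\phi(0)-r\phi'(0)+r^2\phi_2(r)$. The first two terms give the first
two moments in (\ref{moments}), less their tails beyond $kR$, which to leading
order are $i^{\ell+1}/(2kR)^2$ and $i^{\ell+1}/(2kR)$. The third term is
covered by (\ref{cone}). If $\phi$ vanishes near $-R$, two integrations by
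parts give
\[
\int_0^R\frac{\phi_2(r)-\phi_2(0)}r\,dr=\frac12\F[\phi'']+\frac34\phi''(0)
+\frac{\phi(0)}{2R^2}-\frac{\phi'(0)}R ,
\]
and the last two terms cancel the tails. Up to $O(k^{-3}\ln k)$, therefore,
\begin{multline}\label{tcone}
i^{1-\ell}\,k\int_0^R\phi(-r)\,e^{ikr}\frac{j_\ell(kr)}{(kr)^2}\,dr\\
=\frac{2\phi(0)}N-\frac{i\phi'(0)}{Lk}
-\frac{\phi''(0)\left(\lambda_\ell+\frac32-\frac{i\pi}2\right)+\F[\phi'']}{4k^2}.
\end{multline}

We can now solve for the scattering source at large $k$. Set
$\Psi=e^{-ik\tau}\psi$ and $Y=D[g]+g\vq$. Since
$\langle\vp,\vq\rangle=2/3$,
\be\label{psi}
\psi=-\frac g8+\eta,\qquad \eta=\tfrac3{16}\langle\vp,Y\rangle ,
\ee
and (\ref{shift}) becomes
$Y'-ik(1-\mu)Y+\sigma Y=(g'+\sigma g)\vq+\sigma\psi\vp$. Integrating and
projecting on $\vp$, we obtain
\be\label{volterra}
\eta(\tau)=\frac3{16}\int_{-R}^\tau ds\,e^{\kappa(\tau)-\kappa(s)}
\left[(g'+\sigma g)K_1+\sigma\psi K_2\right],
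\ee
where the kernels are evaluated at $x=k(\tau-s)$ and are given by
\[
K_1=\frac12\int_{-1}^1(1-\mu)(1+\mu)^2e^{ix(1-\mu)}d\mu,\qquad
K_2=\int_{-1}^1(1+\mu^2)^2e^{ix(1-\mu)}d\mu .
\]
Integration by parts in $\mu$ shows that $K_1=O(x^{-2})$ and
$K_2=4i(1-e^{2ix})/x+O(x^{-2})$. Doing the $x$ integral first, we also find, up
to $O(1/k)$,
\[
\int_0^{kR}K_1\,dx=\frac{4i}3,\qquad
\int_0^{kR}K_2\,dx=4i\left(\lambda_0-\frac53-\frac{i\pi}2\right).
\]

By (\ref{basic}), $\psi$ is bounded at large $k$, so (\ref{volterra}) gives
$\eta=O(k^{-1}\ln k)$. We may then replace $g$ by $g_0$ and $\psi$ by $-g_0/8$
in (\ref{volterra}), with an error $O(k^{-2}\ln^2k)$. Now apply (\ref{cone}) at
each $\tau$, extending $g_0$ by zero to earlier times. It follows that $k\eta$
is a linear function of $\ln k$ with coefficients smooth in $\tau$, up to a
uniform error $O(k^{-1}\ln^2k)$. At the present time, and to this accuracy,
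\be\label{eta0}
k\eta(0)=\frac i4(\sigma_0-H_0)-\frac{3i}{32}
\left[\sigma_0\left(\lambda_0-\frac53-\frac{i\pi}2\right)+\V\right].
\ee
Here $\sigma_0$ and $H_0$ are present values, and we have defined
\[
\V=\F[\sigma G_0],\qquad G_0=\frac{w\,e^{-\kappa}}a .
\]

The polarization amplitudes follow at once. In (\ref{los}) we put
$\psi=-g_0/8+O(k^{-1}\ln k)$, use (\ref{cone}), and reduce the integrals of the
kernels to (\ref{moments}) by parts. Up to $O(k^{-1}\ln^2k)$,
\be\label{EB}
\begin{split}
8k\,\Delta_{B\ell}&=i^{\ell}\left[\sigma_0\left(\lambda_\ell+\frac4L
-\frac{i\pi}2\right)+\V\right],\\
8k\,\Delta_{E\ell}&=i^{\ell-1}\left[\sigma_0\left(\lambda_\ell+\frac4L
+\frac{12}N-\frac{i\pi}2\right)+\V\right].
\end{split}
\ee

The temperature source in (\ref{los}) is $ike^{ikr}G$, where
\[
G=e^{-\kappa}\left(g-\frac{i\sigma\psi}k\right)
=G_0-\frac{iG_1}k+\frac{G_2}{k^2}+O(k^{-3}\ln^2k).
\]
From (\ref{gm}) and (\ref{psi}),
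\[
G_1=G_0\left(Q+aH-\frac\sigma8\right),\qquad
G_2=e^{-\kappa}\left(g_2+\frac{i\sigma g_1}8-i\sigma k\eta\right),
\]
with $k\eta$ replaced by the linear function of $\ln k$ just found. We apply
(\ref{tcone}) to each term and take the squared modulus. Since $G_0$ and $G_1$
are real and $G_0(0)=1$, the result, up to $O(k^{-1}\ln^2k)$, is
\begin{multline*}
k^2|\Delta_{T\ell}|^2=\frac{4k^2+8\,{\rm Re}\,G_2}N
+N\left(\frac{G_0'}L+\frac{2G_1}N\right)^2-\frac{4G_1'}L\\
-G_0''\left(\lambda_\ell+\frac32\right)-\F[G_0''] .
\end{multline*}
Outside $\F$, the functions are evaluated at $\tau=0$, where
\begin{gather*}
G_0'=\sigma_0-H_0,\qquad
G_0''=\sigma_0^2+\sigma_0'-2\sigma_0H_0-\dot H_0,\qquad
G_1=H_0-\frac{\sigma_0}8,\\
G_1'=G_0'G_1+\frac{\dot H_0}2-\frac{\sigma_0'}8,\qquad
{\rm Re}\,G_2=-\frac{U(0)}4+\frac{\sigma_0H_0}8+\sigma_0\,{\rm Im}\,k\eta(0).
\end{gather*}
Using (\ref{eta0}), (\ref{EB}) and $N/L^2=1-2/L$, we arrive at our first
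result.

\medskip\noindent
{\bf (I)} {\it For each $\ell\ge2$ and every state obeying (\ref{adiabatic}),
the contribution to $C^X_\ell$ per unit $\ln k$ is
$S^X_\ell/2\pi M_P^2+O(k^{-1}\ln^3k)$, where}
\begin{align}
S^T_\ell={}&\frac1N\left[4k^2-2\dot H_0-2\sigma_0H_0+\frac{53}{16}\sigma_0^2
-\frac34\sigma_0(\sigma_0\lambda_0+\V)\right]\nonumber\\
&+\frac1L\left[\frac{\sigma_0'}2-2\dot H_0-2(H_0-\sigma_0)^2\right]
+(H_0-\sigma_0)^2\nonumber\\
&+\left(\dot H_0+2\sigma_0H_0-\sigma_0^2-\sigma_0'\right)
\left(\lambda_\ell+\frac32\right)-\F[G_0''],\label{ST}\\
S^B_\ell={}&\frac1{64}\left[\sigma_0\left(\lambda_\ell+\frac4L\right)+\V\right]^2
+\frac{\pi^2\sigma_0^2}{256},\label{SB}
\end{align}
{\it and $S^E_\ell$ is (\ref{SB}) with $4/L$ replaced by $4/L+12/N$. The
remainder is integrable in $\ln k$, so these are all the divergences.}
\medskip

With a cutoff $k<\Lambda$, the leading term is
$C^T_\ell\simeq\Lambda^2/\pi NM_P^2$. Its dependence on $\ell$ is that of the
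Hellings--Downs correlation of pulsar timing \cite{hd}. This term could be
anticipated from the collisionless response to short gravitational waves,
studied in \cite{ak,ng}. It comes from the field at the observer, where all
lines of sight meet, so looking in two different directions does not avoid the
coincidence limit.

The logarithmic terms show that the $B$ mode diverges as well:
\be\label{Bdiv}
C^B_\ell\simeq\frac{\sigma_0^2\ln^3(\Lambda R)}{384\pi M_P^2}
\quad(\sigma_0>0),\qquad
C^B_\ell\simeq\frac{\V^2\ln(\Lambda R)}{128\pi M_P^2}
\quad(\sigma_0=0).
\ee
In the second case $\V=\int_0^R w\sigma e^{-\kappa}\,dr/(ar)$ is the inverse
angular diameter distance, weighted by the visibility function. It is positive
unless $\sigma w$ vanishes identically. Thus any scattering that produces a $B$
mode also makes it infinite. Scalar perturbations cannot cancel this
divergence, since they produce no $B$ mode at linear order.

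Moreover, the divergence is not local in time. Prescribe finitely many
instants. Keeping $\sigma$ fixed, increase $a$ slightly inside an interval that
avoids them and the present, and on which $\sigma w>0$. This changes $\V$, and
with it the coefficient of $\ln^2\Lambda$ in $C^B_\ell$ (or of $\ln\Lambda$, if
$\sigma_0=0$). No counterterm for $C^B_\ell$ that depends only on $a$, $\sigma$
and their derivatives at those instants can work in both universes.

The remedy is to apply the adiabatic rule \cite{books} to the quantity that
enters (\ref{cl}), namely the product $u_k'(\tau_1)u_k'^*(\tau_2)$. Its
expansion through second adiabatic order amounts to replacing
$g(\tau_1)g^*(\tau_2)$ by
$\sum_{m+n\le2}k^{-m-n}g_m(\tau_1)g_n^*(\tau_2)$. The same truncation of
$|u_k|^2$ gives $(1+U/2k^2)/a^2$, which is the counterterm of \cite{anop}, so
we are keeping their scheme. Let $D^m_{X\ell}$ be the multipole amplitudes of
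$D[g_m]$ at $\tau=0$. We define
\be\label{ren}
C^{X,\rm ren}_\ell=\frac1{2\pi M_P^2}\int_0^\infty k\,dk\left[
|\Delta_{X\ell}|^2-\sum_{m+n\le2}
\frac{D^m_{X\ell}\,(D^{n}_{X\ell})^*}{k^{m+n}}\right].
\ee

At large $k$, (\ref{basic}) shows that each $D[g_m]$ is bounded, and that
$D[g]-\sum_{m\le2}k^{-m}D[g_m]$ has norm $O(k^{-3})$. By Parseval's identity
and the Cauchy--Schwarz inequality, the modulus of the bracket in (\ref{ren}),
summed with weights $2\ell+1$, is then $O(k^{-3})$. At small $k$,
(\ref{basic}) gives $\|D[g_m]\|=O(k)$, so the subtracted terms are bounded. The
unsubtracted term is integrable there, because (\ref{duhamel}) gives
$\|\Delta\|\le R\sup|u_k'|$. This proves our second result.

\medskip\noindent
{\bf (II)} {\it The integrals (\ref{ren}) converge absolutely at both ends, and
\[
\sum_{X,\ell}(2\ell+1)\,|C^{X,\rm ren}_\ell|<\infty .
\]
The subtraction involves no choice of time or scale. It is independent of the
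state and of the expansion history before $\tau=-R$.}
\medskip

In particular, the renormalized variances of the temperature and of the
polarization are finite. This meets, for the observed fields, the requirement
that motivated \cite{anop}.

Consider the idealized case in which the universe is de Sitter up to the moment
of observation. Then $1/a=1-H\tau$, the Bunch--Davies modes are
$u_k=e^{-ik\tau}(1/a+iH/k)$, and $u_k'=-ike^{-ik\tau}/a$. The product
$g(\tau_1)g^*(\tau_2)$ equals its leading term, and every
$C^{X,\rm ren}_\ell$ vanishes. Parker's cancellation \cite{parker07} therefore
extends to the multipoles.

Does anything like this cancellation survive when inflation ends before the
photons are released? It does not. To quantify the answer we take into account
that a measurement lasts a finite time. Averaging in time is a familiar way to
make field fluctuations finite \cite{borchers}; for redshift fluctuations
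caused by gravitons, see \cite{ford}. We average the sky over
$-2\pi/\omega\le\tau\le0$, where $\omega R>2\pi$, with the normalized weight
\[
\chi(\tau)=\frac\omega{2\pi}(1-\cos\omega\tau).
\]
Thus $\Delta(0)$ becomes $\widetilde D[g]$, where
$\widetilde D[\phi]=\int\chi\,e^{-ik\tau}D[\phi]\,d\tau$. Using
$\widetilde D[g]$ and $\widetilde D[g_m]$ in (\ref{cl}) and (\ref{ren}) defines
$\widetilde C^X_\ell$ and $\widetilde C^{X,\rm ren}_\ell$.

Let $Z=\var(w/a)$, and let $\nu$ be any rate large enough that
\be\label{nu}
\int_{-R}^0|\sigma'|\,d\tau\le\nu,\qquad
\int_{-R}^0|\sigma''|\,d\tau\le\nu^2,\qquad
\var(\partial_\tau^ng_m)\le Z\nu^{m+n}
\ee
for $0\le m,n\le2$. Both constants refer only to $-R\le\tau\le0$. We assume
that the measurement is short compared with $1/\nu$, in the sense that
\be\label{short}
100\,\nu^2\ln(\omega R)\le\omega^2 .
\ee
This implies $\nu\le\omega/10$.

The coefficient $ik(1-\mu)$ in $\Top$ is independent of time. Differentiating
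(\ref{D}) for $D=D[g_m]$ therefore gives
\[
\Top D'=ikg_m'\ve-\sigma'\Col D,\qquad
\Top D''=ikg_m''\ve-2\sigma'\Col D'-\sigma''\Col D,
\]
with vanishing initial data. In each equation we bound the response to the
first term by (\ref{basic}), and the rest by (\ref{duhamel}). This yields, in
turn,
\[
\|D\|\le cZ\nu^m,\qquad \|D'\|\le2cZ\nu^{m+1},\qquad \|D''\|\le6cZ\nu^{m+2}.
\]
Both $\chi$ and $\chi'$ vanish at the ends of the window, and
$\int|\chi'|\le\omega$, $\int|\chi''|\le\omega^2$. Two integrations by parts
then give
\[
\|\widetilde D[g_m]\|\le\frac1{k^2}\int\|(\chi D)''\|\,d\tau
\le cZ\nu^m\,\frac{\omega^2+4\omega\nu+6\nu^2}{k^2}.
\]
The numerator is below $k_1^2\equiv3\omega^2/2$. Together with (\ref{basic}),
this shows that
\be\label{filter}
\|\widetilde D[g_m]\|\le cZ\nu^m f(k),\qquad
f(k)=\min\left(kR,\,1,\,k_1^2/k^2\right).
\ee
The time derivatives of $g$ are bounded at large $k$, so the same argument
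gives $\|\widetilde D[g]\|=O(k^{-2})$. Hence
$\sum(2\ell+1)\widetilde C^X_\ell$ is finite before any subtraction.

The subtraction has one term of order zero, two of order one, and three of
order two. Parseval's identity, the Cauchy--Schwarz inequality and
(\ref{filter}) give
\[
\sum_{X,\ell}\frac{2\ell+1}{4\pi}
\left|\widetilde C^X_\ell-\widetilde C^{X,\rm ren}_\ell\right|
\le\frac{c^2Z^2}{8\pi^2M_P^2}\int_0^\infty
\left(k+2\nu+\frac{3\nu^2}k\right)f^2\,dk .
\]
The integral is at most
$k_1^2+\frac83\nu k_1+3\nu^2\left(\frac34+\ln k_1R\right)$, which by
(\ref{short}) is less than $(1.5+0.33+0.06)\,\omega^2<2\omega^2$. Since
$c^2/4\pi^2=256/27\pi^2<1$, we have proved our third result.

\medskip\noindent
{\bf (III)} {\it The time-averaged multipoles are finite without subtraction.
Under (\ref{short}), for every state obeying our assumptions and whatever the
history before $\tau=-R$,}
\be\label{main}
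\sum_{X=T,E,B}\ \sum_{\ell\ge2}\frac{2\ell+1}{4\pi}
\left|\widetilde C^{X,\rm ren}_\ell-\widetilde C^X_\ell\right|
<\left(\frac{Z\omega}{M_P}\right)^2 .
\ee

The proof is unchanged if each subtracted term is multiplied by a function of
$k$ of modulus at most one. The bound therefore also holds if the counterterms
are switched off in the infrared, at any scale and with any such profile.

The power of $\omega$ in (\ref{main}) cannot be improved. Equations
(\ref{los}) and (\ref{tcone}), applied to an observer at time $\tau$, show that
the temperature amplitude of $D[g_0]$ is
$2i^\ell g_0(\tau)/\sqrt N+O(1/k)$, uniformly in $\tau$. Put $k=\omega y$ and
let $\omega\to\infty$. We have
$|\int\chi e^{-ik\tau}d\tau|=|\sin\pi y|/(\pi y|1-y^2|)$, and (\ref{filter})
justifies dominated convergence in $y$. The terms with $m+n>0$ are $O(\omega)$
by the estimate above. Consequently
\be\label{sharp}
\lim_{\omega\to\infty}\frac{M_P^2}{\omega^2}
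\left(\widetilde C^T_\ell-\widetilde C^{T,\rm ren}_\ell\right)
=\frac2{\pi^3N}\int_0^\infty\frac{\sin^2\pi y}{y(1-y^2)^2}\,dy>0 .
\ee
In this limit, what renormalization removes is the graviton zero-point noise at
the observer, within the bandwidth of the measurement.

We can now compare with observation. In an expanding universe
$Z\le2(1+z_i)$, where $z_i$ is the redshift at $\tau=-R$. Take $z_i=10^4$ and
let $w$ reach $1$ by $z=5\times10^3$, where the optical depth is still several
hundred. The rate $\nu$ is then set by the initial Thomson rate, and is of
order $10^2\,{\rm Mpc}^{-1}\approx3\times10^{-5}\,{\rm yr}^{-1}$. Condition
(\ref{short}) holds by a wide margin for any real experiment.

For a one-year average, $\omega/M_P\approx5\times10^{-50}$, and the right-hand
side of (\ref{main}) is about $10^{-90}$. For a single millisecond sample it is
about $10^{-69}$. By comparison, a tensor-to-scalar ratio of $10^{-3}$ gives a
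$B$-mode variance of order $10^{-17}$ in the same units. That signal comes from
cosmological wavelengths, on which the averaging has a negligible effect, and
all other wavenumbers contribute nonnegatively to $\widetilde C^B_\ell$.

Adiabatic renormalization of the observable thus leaves the standard tensor
signal in place, and the factor $0.904\,\epsilon$ does not appear. To recover
that factor one would need a further finite subtraction, fixed by the geometry
during inflation. Two universes with the same geometry and ionization history
after $\tau=-R$ would then have different counterterms for the same observable,
contrary to the locality required of renormalization in curved spacetime
\cite{hw}.

Our results concern free linear gravitons and photons in geometric optics. The
divergences in (I) belong to the instantaneous multipoles of that theory,
whereas the integral behind (\ref{main}) is dominated by $k\lesssim\omega$, far
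below the photon frequencies. We have not treated scalar perturbations, whose
short-distance behavior after reheating depends on the microphysics of the
plasma. They do not enter the linear $B$ mode. Within this framework, a
detection of that mode can be converted into the energy scale of inflation with
the standard tensor spectrum.

\end{document}
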